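\documentclass[12pt]{iopart}

\usepackage[english]{babel}
\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title[Inspiral parameter estimation in arbitrary noise]{Parameter estimation for compact binary inspirals with guaranteed coverage in arbitrary detector noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Error ranges for the parameters of a compact binary rest on a model of the detector noise, which real data need not obey. We construct confidence regions that use instead the fact that the arrival time of a signal is independent of the noise. A candidate waveform is subtracted from the data, re-injected at $N$ arrival times, and ranked. For every noise realisation, source and signal-to-noise ratio (SNR), the resulting region misses the truth at exactly $\ell$ of the $N$ times, where $\ell$ is chosen in advance. We find the region of smallest expected volume with this property at every SNR. We also construct intervals for single parameters, such as the chirp mass and mass ratio, and determine their high-SNR form in every noise realisation. In Gaussian noise, at high SNR and for well-separated arrival times, they are wider than the Fisher-matrix interval by a factor $1+O(1/N)$, which is below $1.022$ for a 2-$\sigma$ range with $N=110$. We prove that no method with the same guarantee has a smaller factor. Errors in the post-Newtonian waveform can be included.
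\end{abstract}

\section{Introduction}
\label{sec:intro}

The gravitational waves from an inspiralling compact binary encode the masses and spins of its members. Astrophysical conclusions depend on the error ranges quoted for these parameters, and hence on whether those ranges remain correct in the noise of an actual interferometer.

Van der Sluys \textit{et al}~\cite{sluys} took this question to real data by analysing three hardware injections from the fifth LIGO science run. With non-spinning templates they obtained accuracies of 1--3\% in the chirp mass $\mathcal{M}$ and 0.02--0.05 in the symmetric mass ratio $\eta$. They also found offsets, which they ascribed to the different post-Newtonian (pN) orders of injection and template. Their ranges came from a stationary Gaussian likelihood, which remains the standard~\cite{veitch,bilby}, although noise transients can bias the result~\cite{lecoeuche}.

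Later work has enlarged the noise model. There are heavy-tailed likelihoods~\cite{rover,sasli}, joint fits of signals and glitches~\cite{hourihane,hoy,dax}, likelihoods learned from detector data~\cite{legin}, and corrections for a drifting spectrum~\cite{zackay,kumar}. Intervals can also be recalibrated on simulations~\cite{mao}, or by conformal methods~\cite{vovk}. The coverage of these methods depends on the noise around the event following the adopted model, or being exchangeable with the calibration data.

In this paper we remove that condition and determine what its removal costs. We treat the noise as an arbitrary fixed record, and use only the randomness of the arrival time. The principle is that of Fisher's randomisation test~\cite{fisher}, which has been applied to treatments with a random starting time~\cite{shaikh,chen}. Related ideas are the permutation of residuals under a null hypothesis~\cite{cwz}, confidence regions from randomised inputs or signs~\cite{campi,csaji}, the residual shifts used for exoplanet light curves (see~\cite{cubillos}), and the running normalisation of the matched filter in~\cite{zackay}. Theorem~\ref{th:cover} below is an application of this principle, and Theorem~\ref{th:volume} combines arguments of Pratt~\cite{pratt} and of Lehmann and Stein~\cite{lehmann}.

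Our main results, Theorems~\ref{th:limit} and~\ref{th:price}, concern accuracy. That permutation tests can be efficient is classical~\cite{hoeffding}. Here, however, the model is non-linear, there are nuisance parameters, the shifted signals overlap, and a wrong candidate leaves loud chirps in the very residual that is used for calibration. We show that sharp intervals for single parameters exist nonetheless, and we prove a matching lower bound. To our knowledge, these are the first intervals for inspiral parameters that are valid in every noise realisation and approach the Gaussian accuracy.

\Sref{sec:implement} describes the technique. In \sref{sec:analysis} we derive its accuracy for injections into arbitrary and Gaussian noise, verify our conditions for pN waveforms, and treat waveform errors. \Sref{sec:conclusions} discusses the results and their limits. All results are analytic; no data are analysed.

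\section{Implementation of the re-injection technique}
\label{sec:implement}

In this section we specify the signal model and the coverage that we require, and then give the construction and two choices of ranking statistic.

\subsection{Waveform}
\label{sec:waveform}

The data $d$ from one or more detectors form a finite-dimensional real vector. We use the usual inner product $(\cdot|\cdot)$ and norm $\|\cdot\|$, weighted with a fiducial noise spectrum $S_\mathrm{n}(f)$. This spectrum need not be correct. By \textit{Gaussian noise} we mean noise with density $p(n)\propto\exp(-\|n\|^2/2)$.

Fix a window of length $N\Delta$ independently of the signal, for instance by GPS time. Write the arrival time as $t=s+(j-1)\Delta$, with $s\in[0,\Delta]$ and $j\in\{1,\dots,N\}$. Let $\lambda\in\Lambda$ collect the offset $s$ and all other source parameters. The data are
\begin{equation}
  d=h_J(\lambda_0)+n,\qquad h_j(\lambda)=\rho\,U_j\bar h(\lambda).
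  \label{eq:model}
\end{equation}
Here $(J,\lambda_0)$ is the truth, $n$ is the noise, and $\rho$ sets the overall scale of the SNR. The unknown amplitude is part of $\lambda$. The time shift $U_j$ multiplies the Fourier transform by $\rme^{-2\pi\rmi f(j-1)\Delta}$ and preserves the inner product. The data segment must contain the signal for each arrival time, but $\Delta$ may be much shorter than the signal. We write $\mathcal{H}$ for the set of all templates $h_j(\lambda)$.

In this section the waveform family is arbitrary. It may include precession, higher harmonics and merger.

\subsection{Coverage requirement}
\label{sec:coverage}

An astrophysical arrival time is uniform within the window and independent of the noise. Hence $J$ is uniform on $\{1,\dots,N\}$ and independent of $(\lambda_0,n)$. We use no other probabilistic assumption for coverage.

Choose an integer $0\le\ell<N$ and put $\alpha=\ell/N$. We call a measurable region $C(d)$ \textit{valid} if
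\begin{equation}
  \#\{j:(j,\lambda)\notin C(h_j(\lambda)+n)\}\le\ell
  \qquad\mbox{for all $\lambda$ and all $n$.}
  \label{eq:valid}
\end{equation}
This is equivalent to coverage of at least $1-\alpha$ for every source and every noise distribution, including one concentrated on a single record. For a parameter $g(\lambda)$, such as $\mathcal{M}$ or $\eta$, a set $I(d)$ of real numbers is valid if, for all $\lambda$ and $n$, it misses $g(\lambda)$ for at most $\ell$ values of $j$. The projection of a valid region is valid.

The average over arrival times cannot be dispensed with. Any data set equals $h_j(\lambda)+n$ for some $n$, so for $\ell=0$ the only valid region is the whole parameter space.

\subsection{Re-injection}
\label{sec:reinject}

Choose statistics $R_j(r,\lambda)$, $j=1,\dots,N$, with values in an ordered set. To test a candidate $(i,\lambda)$, we proceed as follows.
\begin{enumerate}
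\item Form the residual $r=d-h_i(\lambda)$.
\item For each $j$, compute $R_j(r,\lambda)$. Typically this measures how poorly the parameters would be recovered from the re-injected data $r+h_j(\lambda)$.
\item Reject the candidate if $R_i$ is among the $\ell$ largest of these values, breaking ties by the index.
\end{enumerate}
The region $C(d)$ consists of the candidates that are not rejected.

\begin{theorem}
\label{th:cover}
For every choice of statistics, every $\lambda$ and every $n$, this region misses the truth for exactly $\ell$ of the $N$ arrival times.
\end{theorem}

\begin{proof}
At the true candidate the residual is $n$, whatever the value of $J$. The list $R_1(n,\lambda),\dots,R_N(n,\lambda)$ therefore does not depend on $J$. The truth is rejected precisely when $J$ indexes one of its $\ell$ largest entries.
\end{proof}

The statistics may use a spectrum, a glitch model or a network fitted to $r$ itself, and the proof is unchanged. Selection by a search can also be included. One ranks only the $N'$ indices for which $r+h_j(\lambda)$ would give a trigger, and rejects the top $\lfloor\alpha N'\rfloor$. At the truth this set of indices does not depend on $J$, so the coverage conditional on detection is at least $1-\alpha$.

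\subsection{Computation of the ranking statistic}
\label{sec:statistic}

Since every statistic is valid, a noise model is needed only to make the region small. Adopt any noise density and any prior that is uniform in $j$, and let $m(d)$ be the resulting evidence, that is, the marginal density of the data. Given a $\sigma$-finite measure $\rmd\lambda$ on $\Lambda$, define the volume $|C|=\sum_j\int\mathbf{1}\{(j,\lambda)\in C\}\,\rmd\lambda$. Let $F(x_j)$ denote the sum of the $N-\ell$ smallest of the numbers $x_1,\dots,x_N$.

\begin{theorem}
\label{th:volume}
At every SNR, each valid region satisfies
\begin{equation}
  \int m(d)\,|C(d)|\,\rmd d\ \ge\ \int\rmd\lambda\int\rmd r\;F\big(m(r+h_j(\lambda))\big).
  \label{eq:volume}
\end{equation}
Equality holds for the re-injection region with $R_j=m(r+h_j(\lambda))$.
\end{theorem}

\begin{proof}
Exchange the integrals on the left, and substitute $d=r+h_j(\lambda)$ in the $j$th term. This gives
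\[
  \int\rmd\lambda\int\rmd r\sum_j m(r+h_j(\lambda))\,\mathbf{1}\{(j,\lambda)\in C(r+h_j(\lambda))\}.
\]
By \eref{eq:valid}, at least $N-\ell$ indicators equal one for each $(\lambda,r)$. The stated region retains exactly the $N-\ell$ smallest terms.
\end{proof}

For the data $r+h_j(\lambda)$, the posterior density at the injected point is $1/m(r+h_j(\lambda))$ times a factor independent of $j$. The optimal rule thus rejects the re-injections with the lowest posterior density at their true parameters. Any of the Bayesian noise models cited above can be used in it.

Projecting a region that is designed for all parameters at once generally gives wide intervals for a single one. For that purpose we use a second statistic. From now on, $\Lambda\subset\mathbb{R}^k$ is a compact box, $\bar h$ and $g$ are twice continuously differentiable on a neighbourhood of it, and $2\le\ell<N$. The Fisher matrix $\Gamma_{ab}=(\partial_ah_j|\partial_bh_j)$ is independent of $j$, and the Fisher error of $g$ is
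\[
  \sigma=\big[(\Gamma^{-1})^{ab}\partial_ag\,\partial_bg\big]^{1/2}\propto1/\rho .
\]
Let $w_j(\lambda)$ be the vector of least norm with
\begin{equation}
  (w_j|\partial_ah_i)=\delta_{ij}\,\partial_ag/\sigma\qquad\mbox{for all $i$ and $a$.}
  \label{eq:filter}
\end{equation}
We set $w_j=0$ where the $\partial_ah_i$ are linearly dependent or $\sigma=0$. The filter $w_j$ does not depend on $\rho$. It measures $g$ at arrival time $j$ and is blind to parameter errors at the other times, like the decorrelating receiver of~\cite{lupas}.

A linear filter cannot exclude distant candidates, so we also compute the likelihood ratio between the best-fitting template and the re-injected one:
\begin{equation}
  Y_j=|(w_j(\lambda)|r)|,\qquad
  G_j^2=\|r\|^2-\min_{h\in\mathcal{H}}\|r+h_j(\lambda)-h\|^2,\quad G_j\ge0.
  \label{eq:YG}
\end{equation}
Given a threshold $b>0$, we rank the pairs
\begin{equation}
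  R_j=\big(G_j\mathbf{1}\{G_j>b\},\;Y_j\big)
  \label{eq:stat}
\end{equation}
by their first entry, and then by their second. Let $I_*(d)$ be the set of values $g(\lambda)$ of the accepted candidates. By Theorem~\ref{th:cover} it is valid for all $b$ and $\rho$.

\section{Analysis of injections}
\label{sec:analysis}

We now determine the size of $I_*$. We assume that $\partial g(\lambda_0)\ne0$, and call $\lambda_0$ \textit{regular} if the following conditions hold.
\begin{description}
\item[(R1)] The $Nk$ vectors $\partial_ah_j(\lambda_0)$ are linearly independent.
\item[(R2)] $h_i(\lambda)=h_j(\lambda_0)$ only if $(i,\lambda)=(j,\lambda_0)$.
\item[(R3)] For each $J$ and each $(i,\lambda)\ne(J,\lambda_0)$, the vector $h_J(\lambda_0)-h_i(\lambda)+h_j(\lambda)$ lies in $\mathcal{H}$ for at most one $j\ne i$.
\end{description}
The last condition says that re-injection does not usually repair a wrong subtraction. All three are verified for pN inspirals in \sref{sec:pn}. Below, $\sigma$ and $w_j$ are evaluated at $\lambda_0$ unless an argument is shown. Constants may depend on $\bar h$, $g$, $\Lambda$, $N$, $\Delta$ and $\lambda_0$, but not on $\rho$, $b$ or $n$.

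We shall need a line in parameter space. Put $\xi^a=(\Gamma^{-1})^{ab}\partial_bg/\sigma$ and $e_j=\xi^a\partial_ah_j(\lambda_0)$. Then $e_j$ is a unit vector, and $(w_i|e_j)=\delta_{ij}$. For interior $\lambda_0$ and small $|x|/\rho$, let $\lambda(x)$ be the nearby point on the line through $\lambda_0$ along $\xi$ at which $g=g(\lambda_0)+\sigma x$. Taylor's theorem gives
\begin{equation}
  h_j(\lambda(x))=h_j(\lambda_0)+xe_j+O(x^2/\rho).
  \label{eq:line}
\end{equation}

\subsection{An injection into arbitrary noise}
\label{sec:arbitrary}

For a candidate $(i,\lambda)$, define
\[
  v=h_J(\lambda_0)-h_i(\lambda),\qquad D_j=\min_{h\in\mathcal{H}}\|v+h_j(\lambda)-h\|.
\]
The residual is $r=n+v$, and $D_i=0$.

\begin{lemma}
\label{lem:sep}
If $\lambda_0$ is regular, there are constants $\gamma\in(0,1]$ and $\delta_0>0$ with the following properties.
\begin{enumerate}
\item For every candidate, $D_j\ge\gamma\|v\|$ for all $j\ne i$, with at most one exception.
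\item If $\|v\|\le\delta_0\rho$, there is no exception, $i=J$, and $|\lambda-\lambda_0|=O(\|v\|/\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$. By (R1), (R2) and compactness, any template sufficiently close to $h_j(\lambda_0)$ has index $j$, and its distance from $h_j(\lambda_0)$ is comparable to the distance of its parameters from $\lambda_0$. For small $\|v\|$ it follows that $i=J$ and that $|\lambda-\lambda_0|$ is comparable to $\|v\|$.

Take $j\ne J$. The template nearest to $v+h_j(\lambda)$ lies within $2\|v\|$ of $h_j(\lambda)$. It therefore equals $h_j(\lambda')$ with $|\lambda'-\lambda_0|=O(\|v\|)$. Hence
\[
  D_j=\big\|-(\lambda-\lambda_0)^a\partial_ah_J+(\lambda-\lambda')^a\partial_ah_j\big\|+O(\|v\|^2).
\]
By (R1), the first term is at least a constant times $|\lambda-\lambda_0|$. This proves (ii) for a small enough $\delta_0$.

The candidates with $\|v\|\ge\delta_0$ form a compact set. On it, the second smallest of the $D_j$, $j\ne i$, is continuous, and it is positive by (R3). It is thus bounded away from zero. Since $\|v\|$ is bounded, (i) follows.
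\end{proof}

We measure the noise by its largest relevant matched-filter output. Let $\nu$ be the supremum of $|(n|x)|/\|x\|$ over the non-zero $x$ that are a signed sum of four templates, a filter $w_j(\lambda)$, or a first derivative of a filter near $\lambda_0$. Clearly $\nu\le\|n\|$. Define
\begin{equation}
  y_j=(w_j|n),\qquad \hat g=g(\lambda_0)+\sigma y_J,
\end{equation}
and let $Q$ be the $\ell$th largest of the $N-1$ numbers $|y_j|$, $j\ne J$.

\begin{theorem}
\label{th:limit}
Let $\lambda_0$ be regular. There are constants $c,c'>0$ such that, if $\nu\le cb$ and $b\le c\rho$, then with $\varepsilon=c'b^2/\rho$,
\begin{equation}
  I_*(d)\subset\{x:|x-\hat g|\le\sigma(Q+\varepsilon)\}.
  \label{eq:outer}
\end{equation}
If $\lambda_0$ is an interior point of $\Lambda$, then also
\begin{equation}
  I_*(d)\supset\{x:|x-\hat g|<\sigma(Q-\varepsilon)\}.
  \label{eq:inner}
\end{equation}
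In particular, for $b=\rho^{1/3}$ and any fixed $n$, these hold for large $\rho$ with $\varepsilon\to0$.
\end{theorem}

\begin{proof}
Take $c\le\min(\gamma/4,\delta_0/2)$. We first estimate the likelihood ratios. From \eref{eq:YG},
\[
  G_j^2=\|v\|^2+2(n|v)-E_j,\qquad E_j=\min_x\big[\|x\|^2+2(n|x)\big],
\]
where $x$ runs over the vectors $v+h_j(\lambda)-h$ with $h\in\mathcal{H}$. These vectors include $v$, and each is a signed sum of four templates. Hence $E_j\ge-\nu^2$, and $E_j>0$ whenever $D_j>2\nu$. Also $E_i\le0$, since $x=0$ is allowed for $j=i$. Therefore
\begin{equation}
  G_j\le\|v\|+\nu,\qquad G_i^2\ge\|v\|(\|v\|-2\nu).
  \label{eq:Gbounds}
\end{equation}
If $\|v\|>b/2$, then $\gamma\|v\|>2\nu$. In that case Lemma~\ref{lem:sep} gives $G_i>G_j$ for every non-exceptional $j\ne i$.

\textit{Distant candidates.} Suppose that $\|v\|>2b$. Then \eref{eq:Gbounds} gives $G_i>b$, and at most one other $G_j$ is as large as $G_i$. So $R_i$ ranks first or second, and the candidate is rejected because $\ell\ge2$.

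\textit{Nearby candidates.} Suppose that $\|v\|\le2b$. By Lemma~\ref{lem:sep}(ii), $i=J$ and no index is exceptional. If some $G_j$ exceeds $b$, then $\|v\|>b-\nu>b/2$. Then $G_J$ is the largest of all and exceeds $b$, so the candidate is rejected. For every accepted candidate, therefore, the ranking is by $Y_j$ alone.

For nearby candidates, $|\lambda-\lambda_0|=O(b/\rho)$, and
\[
  v=-(\lambda-\lambda_0)^a\partial_ah_J(\lambda_0)+O(b^2/\rho).
\]
The filters are continuously differentiable near $\lambda_0$ by (R1). For small $c$, replacing $w_j(\lambda)$ by $w_j(\lambda_0)$ thus changes $(w_j|r)$ by $O(b/\rho)(\nu+\|v\|)=O(b^2/\rho)$. Using \eref{eq:filter} and expanding $g$, we obtain
\begin{equation}
  (w_j(\lambda)|r)=y_j-\delta_{jJ}\,\frac{g(\lambda)-g(\lambda_0)}{\sigma}+O(b^2/\rho).
  \label{eq:taylor}
\end{equation}
Choose $c'$ so that the remainder is at most $\varepsilon/2$. Then $Y_J$ is within $\varepsilon/2$ of $|g(\lambda)-\hat g|/\sigma$. The $\ell$th largest of the other $Y_j$ is within $\varepsilon/2$ of $Q$. Acceptance requires $\ell$ of the others to be at least $Y_J$, which proves \eref{eq:outer}.

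For \eref{eq:inner}, let $|x-y_J|<Q-\varepsilon$ and consider the candidate $(J,\lambda(x))$. We have $x=O(\nu)$, so $\|v\|=O(\nu)$ by \eref{eq:line}. After decreasing $c$ if necessary, \eref{eq:Gbounds} gives $G_j\le b$ for all $j$. By \eref{eq:taylor}, at least $\ell$ of the $Y_j$ exceed $Y_J$, so the candidate is accepted.
\end{proof}

The number $\sigma y_j$ is the error that the estimate $\hat g$ would have had in this same noise record, had the signal arrived at time $j$. An observer who knew all $N$ errors, and had to quote one half-width, would use the $(\ell+1)$th largest in modulus. Our half-width $\sigma Q$ is the $\ell$th or the $(\ell+1)$th largest, so it is within one order statistic of that choice. By contrast, the high-SNR Gaussian interval of half-width $z\sigma$ misses whenever $|(e_J|n)|>z$. For $n=2z\sum_jw_j$ it misses at every arrival time.

The limiting interval is cheap to evaluate. The best-fitting template has $\|v\|\le2\nu$, so \eref{eq:taylor} applies to it. One fit and $N$ inner products with its residual then give $\hat g$ and $Q$, up to errors of order $\sigma\varepsilon$ and $\varepsilon$.

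\subsection{An injection into Gaussian noise}
\label{sec:gaussian}

We next ask what the guarantee costs when the Gaussian model happens to be correct. Let $q(u)=\Phi^{-1}(1-u/2)$, with $\Phi$ the standard normal distribution function. The usual high-SNR interval has half-width $z\sigma$, where $z=q(\alpha)$. Define $K$ as the mean of the $\ell$th largest modulus among $N-1$ independent standard normal variables.

Let $E_1,\dots,E_k$ be an orthonormal basis of the span of the $\partial_ah_1(\lambda_0)$. Let $\mathsf{A}$ be the Gram matrix of the $Nk$ vectors $U_jE_a$, and put $\mu=\|\mathsf{A}-\mathsf{1}\|$ in operator norm. This number measures the overlap between arrival times; we bound it in \sref{sec:pn}.

A procedure can always be tuned to one parameter value, so we compare procedures on a local average. Let $J$ be uniform, let the source be $\lambda(x_0)$ with $x_0$ uniform on $[-L,L]$, and let the noise be Gaussian. We write $\mathcal{K}(I)=\mathrm{E}|I(d)|/(2\sigma)$, where $|I|$ is the total length of $I$.

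\begin{theorem}
\label{th:price}
Let $\lambda_0$ be regular and interior, and let $\mu<1$.
\begin{enumerate}
\item For $b=\rho^{1/3}$ and every $L$,
\begin{equation}
  \lim_{\rho\to\infty}\mathcal{K}(I_*)\le K+\big[(1-\mu)^{-1/2}-1\big]\sqrt{2\ln2N}.
  \label{eq:upper}
\end{equation}
\item Every family of valid sets $I$ satisfies
\[
  \liminf_{L\to\infty}\,\liminf_{\rho\to\infty}\,\mathcal{K}(I)\ge K_*,
\]
where $K_*$ depends only on $\ell$ and the overlaps $(e_i|e_j)$. We have $K_*\ge z$ always, and $K_*\to K$ as $\mu\to0$ at fixed $N$ and $\ell$.
\item The constant $K$ satisfies
\begin{equation}
  z=q\Big(\frac{\ell}{N}\Big)<K\le q\Big(\frac{\ell-1/2}{N-1/2}\Big).
  \label{eq:K}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eref{eq:line}, the data are those of the source $\lambda_0$ in the noise $n+x_0e_J+O(1/\rho)$. Since $(w_j|e_J)=0$ for $j\ne J$, the added terms change $Q$ only by $O(1/\rho)$. For large $\rho$, Theorem~\ref{th:limit} applies whenever $\|n\|\le cb/2$. The complementary event has a probability exponentially small in $b^2$, and on it $|I_*|/\sigma=O(\rho)$. Hence $\mathcal{K}(I_*)\to\mathrm{E}\,Q$.

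Let $\hat e\in\mathbb{R}^k$ be the unit vector of components of $e_1$ in the basis $E_a$. Condition \eref{eq:filter} reads $(w_j|U_iE_a)=\delta_{ij}\hat e_a$. The solution of least norm gives the covariance of the $y_j$ as
\[
  W_{ij}=(w_i|w_j)=\sum_{a,a'}\hat e_a(\mathsf{A}^{-1})_{ia,ja'}\hat e_{a'}.
\]
Its eigenvalues lie between $1/(1+\mu)$ and $1/(1-\mu)$. Write $y=W^{1/2}\chi$, with $\chi$ standard normal. Each $y_j-\chi_j$ is a centred normal variable with standard deviation at most $(1-\mu)^{-1/2}-1$. The mean of $\max_j|y_j-\chi_j|$ is at most $\sqrt{2\ln2N}$ times this number. An order statistic changes by no more than this maximum, which gives \eref{eq:upper}.

(ii) Let $m_j$ be the density of the data given $J=j$, averaged over $x_0$. Count only the part of $I$ within $L\sigma$ of $g(\lambda_0)$, and substitute $d=r+h_j(\lambda(x))$ as in Theorem~\ref{th:volume}. Validity gives
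\[
  \mathcal{K}(I)\ge\frac{1}{2N}\int_{-L}^{L}\rmd x\int\rmd r\;F\big(m_j(r+h_j(\lambda(x)))\big).
\]
By \eref{eq:line}, as $\rho\to\infty$,
\[
  m_j(r+h_j(\lambda(x)))\to\frac{p(r)}{2L}\int_{x-L}^{x+L}\rme^{-u(e_j|r)-u^2/2}\,\rmd u .
\]
Put $x=L\tau$ with $|\tau|<1$. As $L\to\infty$, the last integral tends to
\[
  Z_j=\sqrt{2\pi}\,\rme^{(e_j|r)^2/2}.
\]
The function $F$ is continuous and homogeneous of degree one. Fatou's lemma, applied to the two limits in turn, yields the bound with
\[
  K_*=\frac{1}{2N}\,\mathrm{E}\,F(Z_j),\qquad r\sim p .
\]

To compare $K_*$ with $z$, let $A_j$ be the event that $Z_j$ is retained in $F$, and put $Z_0=\sqrt{2\pi}\,\rme^{z^2/2}$. Then
\[
  \mathrm{E}\big[(Z_j-Z_0)\mathbf{1}_{A_j}\big]\ge\mathrm{E}\big[(Z_j-Z_0)\mathbf{1}\{Z_j\le Z_0\}\big]=2z-(1-\alpha)Z_0.
\]
Summing over $j$ and using $\sum_j\mathrm{P}(A_j)=N(1-\alpha)$ gives $K_*\ge z$.

If the $e_j$ are orthogonal, the variables $(e_j|r)$ are independent. The event $A_j$ says that $|(e_j|r)|$ is below the $\ell$th largest of the other moduli. Since $Z_j$ is the reciprocal of the density of $(e_j|r)$, we get $\mathrm{E}[Z_j\mathbf{1}_{A_j}]=2K$, and so $K_*=K$. In general, the Gram matrix of the $e_j$ is within $\mu$ of the identity. Write the $(e_j|r)$ as its square root applied to $\chi$. Fatou's lemma then gives $\liminf_{\mu\to0}K_*\ge K$. The reverse inequality for the upper limit follows by applying the lower bound to $I_*$ and using (i).

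(iii) We have $K=\mathrm{E}\,q(B)$, where $B$ has the beta distribution with parameters $(\ell,N-\ell)$ and mean $\alpha$. The function $q$ is strictly convex, so $K>q(\alpha)$. The function $u\mapsto q(\rme^{-u})$ is increasing and concave, because its derivative is the Mills ratio $(1-\Phi(q))/\Phi'(q)$, which decreases with $q$. Finally,
\[
  \mathrm{E}(-\ln B)=\sum_{i=\ell}^{N-1}\frac1i\le\ln\frac{N-1/2}{\ell-1/2}.
\]
Jensen's inequality gives the upper bound.
\end{proof}

For $\mu\to0$, the optimal half-width at high SNR is therefore exactly $K\sigma$, and $I_*$ attains it. By \eref{eq:K}, $K/z=1+O(1/N)$ at fixed $\alpha$. \Tref{tab:price} lists some values, including the 95.45\% level used in~\cite{sluys}.

\begin{table}
  \caption{
    Cost of validity in arbitrary noise, from \eref{eq:K}. The last column bounds the mean excess width over the Gaussian interval, for high SNR and $\mu\to0$.
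    \label{tab:price}
  }
  \begin{indented}
    \item[]
      \begin{tabular}{@{}llllll}
        \br
        Level & $N$ & $\ell$ & $z$ & Bound on $K$ & Excess width \\
        \mr
        90\%    & 20  & 2  & 1.645 & 1.769 & $<7.6\%$ \\
        90\%    & 100 & 10 & 1.645 & 1.668 & $<1.4\%$ \\
        95.45\% & 44  & 2  & 2.000 & 2.115 & $<5.8\%$ \\
        95.45\% & 110 & 5  & 2.000 & 2.043 & $<2.2\%$ \\
        \br
      \end{tabular}
  \end{indented}
\end{table}

\subsection{A post-Newtonian injection}
\label{sec:pn}

We now verify regularity for restricted stationary-phase inspirals~\cite{cutler}. On a fixed band of positive frequencies, the waveform in each detector is
\begin{equation}
  \tilde h(f)=\rho\,a\,f^{-7/6}\exp\big[-\rmi\,(2\pi ft+\varphi+\Psi(f;\kappa))\big].
  \label{eq:spa}
\end{equation}
Each detector has its own amplitude $a$, bounded away from zero, and its own phase $\varphi\in[0,2\pi]$. The delays between detectors are free within a bounded range. This includes non-coherent hardware injections such as those of~\cite{sluys}.

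The phase $\Psi$ is a sum of terms $f^{m/3}$ with $-5\le m\le2$, and $f^{m/3}\ln f$ with $0\le m\le2$. Its real coefficients are analytic in the intrinsic parameters $\kappa$. We assume that the coefficients of the negative powers determine $\kappa$ and have a Jacobian of full rank.

This assumption holds for non-spinning templates of every order from 1 to 3.5-pN. The coefficient of $f^{-5/3}$ fixes $\mathcal{M}$. That of $f^{-1}$ is proportional to $\mathcal{M}^{-1}\eta^{-2/5}(743+924\eta)$, whose $\eta$-derivative is negative for $\eta<743/1386$. The assumption also holds when an aligned spin--orbit parameter is added at 1.5-pN order, since it enters the coefficient of $f^{-2/3}$ linearly.

\begin{proposition}
\label{pr:regular}
For the family \eref{eq:spa}, with $\Lambda$, $N$, $\Delta$ and the band fixed, there is a number $B_0$ with the following property. If the band contains more than $B_0$ frequency bins, then every $\lambda_0$ whose offset $s$ and phases lie inside their ranges is regular.
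\end{proposition}

\begin{proof}
We use Gabrielov's theorem~\cite{gabrielov,bierstone}: if $X(f,\theta)$ is real analytic on a neighbourhood of a compact box, the number of connected components of $\{f:X(f,\theta)=0\}$ in that box is bounded independently of $\theta$. For each $\theta$, therefore, $X$ either vanishes for all $f$ or has at most $B_0$ zeros.

Each relation in (R1)--(R3) states that a function of this kind vanishes at all bins, after taking the squared modulus and scaling the coefficients in (R1) into $[-1,1]$. With enough bins, the relation holds throughout the band. It then continues analytically to the positive imaginary axis $f=\rmi y$.

For (R1), a linear relation takes the form $\sum_j\rme^{-2\pi\rmi f(j-1)\Delta}P_j(f)=0$ in each detector, where $P_j$ is a finite sum of powers and logarithms. As $y\to\infty$, the last non-zero term dominates the others exponentially. So every $P_j$ vanishes. For real $f$,
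\[
  P_j=\delta a/a-\rmi\,(2\pi f\,\delta t+\delta\varphi+\delta\kappa\cdot\partial_\kappa\Psi),
\]
where the variations are the coefficients of the relation at index $j$. The real part gives $\delta a=0$, the negative powers give $\delta\kappa=0$, and then $\delta t=\delta\varphi=0$.

Next we show that waveforms with distinct pairs $(\kappa,t)$ are linearly independent over the complex numbers. Group a relation as $\sum_\kappa H_\kappa(f)\,\rme^{-\rmi\Psi(f;\kappa)}=0$, where each $H_\kappa$ is a sum of exponentials $\rme^{-2\pi\rmi ft}$. For $\kappa\ne\kappa'$, the difference of the two phases has a leading term proportional to $f^{-u}$ as $f\to0$, with $0<u<2$. On the imaginary axis its imaginary part diverges like $y^{-u}$, because $\sin(\pi u/2)\ne0$. Among the $\kappa$ with $H_\kappa\not\equiv0$, one factor $\rme^{-\rmi\Psi}$ thus dominates all the others by more than any power of $1/y$. But a non-zero entire function $H_\kappa$ vanishes at the origin only to finite order. Hence every $H_\kappa$ is zero, and the claim follows from the independence of distinct exponentials.

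In particular, equal waveforms have equal $\kappa$ and $t$, and then equal amplitudes and equal phases modulo $2\pi$. This gives (R2).

For (R3), suppose that $h_J(\lambda_0)-h_i(\lambda)+h_j(\lambda)-h=0$ with $h\in\mathcal{H}$ and $j\ne i$. By (R2), there is a detector in which $h_i(\lambda)\ne h_J(\lambda_0)$. In that detector, the terms with a common $(\kappa,t)$ must cancel among themselves. All four terms are non-zero, and the second and third have different arrival times, so the terms cancel in two pairs. The first cannot cancel the second. Hence $h_j(\lambda)=-h_J(\lambda_0)$ in that detector, which determines $j$.
\end{proof}

The proposition and the bound \eref{eq:outer} include equal masses, $\eta=1/4$, the case of two of the three injections in~\cite{sluys}.

It remains to bound $\mu$. Let $T$ be the duration of the data and $f_m=m/T$. Use hats for whitened Fourier transforms, collected over detectors and set to zero outside the band, so that $(x|x')=T^{-1}\sum_{m\in\mathbb{Z}}\hat x(f_m)^\dagger\hat x'(f_m)$. Define the $k\times k$ matrix $\Omega$ and its total variation $V$ by
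\[
  \Omega_{aa'}(f)=\hat E_a(f)^\dagger\hat E_{a'}(f),\qquad V=\sum_m\|\Omega(f_{m+1})-\Omega(f_m)\|.
\]

\begin{proposition}
\label{pr:overlap}
If $T=P\Delta$ for an integer $P\ge N$, then $\mu\le V/\Delta$.
\end{proposition}

\begin{proof}
Let $x=\sum_{j,a}c_{ja}U_jE_a$ and $\hat c_m=\sum_jc_j\,\rme^{-2\pi\rmi m(j-1)/P}$, which has period $P$ in $m$. Then
\[
  \|x\|^2=\frac1P\sum_{m=0}^{P-1}\hat c_m^\dagger\Big[\frac1\Delta\sum_{l\in\mathbb{Z}}\Omega(f_{m+lP})\Big]\hat c_m .
\]
Orthonormality gives $T^{-1}\sum_m\Omega(f_m)=\mathsf{1}$. Compare the two sums within each block of $P$ consecutive bins. This shows that the bracket differs from $\mathsf{1}$ by at most $PV/T=V/\Delta$. Since $P^{-1}\sum_{m=0}^{P-1}|\hat c_m|^2=\sum c_{ja}^2$, the result follows.
\end{proof}

For \eref{eq:spa}, the rapidly varying phase of the chirp cancels in $\Omega$. The time $V$ is set by the noise curve and the shapes of the phase derivatives, not by the duration of the signal. The overlap $\mu$ can thus be small even when the re-injected signals overlap for most of their length.

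\subsection{An injection from a different waveform family}
\label{sec:mismatch}

A waveform error moves with the signal, so it cannot be treated as part of $n$. It produces the biases seen in~\cite{sluys} and described to first order in~\cite{vallisneri}. There are two ways to retain the guarantee.

A large error of known form, such as an omitted pN term, can be included in $\lambda$ with an unknown coefficient. Theorems~\ref{th:cover} and~\ref{th:volume} then apply unchanged. For a free 2-pN coefficient, which multiplies $f^{-1/3}$, Proposition~\ref{pr:regular} applies as well, and $\sigma$ is the Fisher error of the enlarged model.

For an error of unknown form, suppose that the signal is $h_J(\lambda_0)+\delta h$ with $\|\delta h\|\le\zeta$. The error may depend on $J$ and $\lambda_0$. The set
\[
  I_\zeta(d)=\bigcup_{\|x\|\le\zeta}I_*(d-x)
\]
contains $I_*(h_J(\lambda_0)+n)$, and is therefore valid at every SNR.

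To bound its size, apply Theorem~\ref{th:limit} to the noise $n+\delta h-x$, assuming $\nu+2\zeta\le cb$ and $\mu<1$. Subtracting $x$ moves $\hat g/\sigma$ by $|(w_J|x)|$, and moves $Q$ by at most $\max_{j\ne J}|(w_j|x)|$. The eigenvalue bound on $W$ gives $\sum_j(w_j|x)^2\le\zeta^2/(1-\mu)$. Hence $I_\zeta$ lies within
\begin{equation}
  \hat g\pm\sigma\Big(Q+\varepsilon+\zeta\sqrt{2/(1-\mu)}\Big),
\end{equation}
where $\hat g$ and $Q$ are evaluated for $n+\delta h$. An allowance of order $\sigma\zeta$ is unavoidable: by \eref{eq:line}, the error $\delta h=\zeta e_J$ imitates a change of $\sigma\zeta$ in $g$.

\section{Conclusions and future work}
\label{sec:conclusions}

We have shown that error ranges for inspiral parameters can be made correct without a statistical model of the noise. Whereas~\cite{sluys} tested Gaussian-likelihood ranges on three injections in real data, and later methods rely on richer noise models, the regions given here have their stated coverage in every noise record. This holds for any waveform family that contains the signal and at any SNR, and the region of smallest expected volume is known explicitly.

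For single parameters at high SNR, the width adapts to the errors that the actual noise record produces. If that noise is Gaussian, the guarantee costs less than 2.2\% in the width of a 2-$\sigma$ range when 110 well-separated arrival times are used. The limiting factor $K/z$ cannot be improved.

The results have three main limits. First, the coverage is an average over the arrival times in the window, and we saw that some such average is necessary. Second, Theorems~\ref{th:limit} and~\ref{th:price} are high-SNR statements, and we have not computed their constants $c$ and $c'$. They do not establish the widths at the SNRs of the injections in~\cite{sluys}. Third, those two theorems require a non-singular Fisher matrix, which excludes precessing templates at exactly zero spin. Theorems~\ref{th:cover} and~\ref{th:volume} are not subject to the last two restrictions.

Two problems remain open. One is the optimal single-parameter interval for densely spaced arrival times, where $\mu$ is not small; solving it would allow shorter windows. The other is an efficient inversion of the exact test at moderate SNR, which an application to detector data will need.

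\end{document}
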